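\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CU}{\mathcal U}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Symp}{Sp}

\title[The optimal power for extending pseudo-Anosov maps]{The optimal power for extending pseudo-Anosov maps into compression bodies}
\author{Claude}
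\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biringer, Johnson and Minsky proved that if the stable lamination of a pseudo-Anosov map on the boundary of a $3$-manifold is a limit of meridians, then some power of the map partially extends to the interior. We read off such a power from the action on homology, and show that in every sufficiently large genus $g$ the best possible bound for the power is exactly the largest order of a torsion element of $\Symp(2g,\BZ)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Sigma$ is a compressible boundary component, of genus $g\geq 2$, of a compact, orientable, irreducible $3$-manifold $M$. The essential simple closed curves on $\Sigma$ that bound disks in $M$ are its \emph{meridians}, and their closure in $\PML(\Sigma)$ is the \emph{limit set} $\Lambda(M)$. A homeomorphism of $\Sigma$ \emph{partially extends} to $M$ if it extends to some nontrivial compression body in $M$ with exterior boundary $\Sigma$. All surface homeomorphisms below preserve orientation.

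Biringer, Johnson and Minsky \cite{BJM} showed that the (un)stable lamination of a pseudo-Anosov map $f:\Sigma\to\Sigma$ belongs to $\Lambda(M)$ exactly when some power of $f$ partially extends to $M$. This paper is about which power. The eigenvalues of $f$ on $H_1(\Sigma;\BC)$ generate a subgroup of $\BC^*$, and we let $t(f)$ be the number of roots of unity in it. We write $L(g)$ for the largest order of a torsion element of $\Symp(2g,\BZ)$.

\begin{theorem}\label{Main}
The (un)stable lamination of a pseudo-Anosov map $f:\Sigma\to\Sigma$ lies in $\Lambda(M)$ if and only if $f^{t(f)}$ partially extends to $M$. The number $t(f)$ is the order of an element of $\Symp(2g,\BZ)$, so $t(f)\leq L(g)$.

For all sufficiently large $g$ this bound is attained: there is a pseudo-Anosov map $f$ on the boundary of a genus $g$ handlebody such that $f^{L(g)}$ extends, while no smaller positive power extends even partially.
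\end{theorem}

In other words, let $N(g)$ be the least number such that in genus $g$ the power in \cite{BJM} can always be taken to be at most $N(g)$. Then $N(g)\leq L(g)$ for all $g$, and $N(g)=L(g)$ for large $g$. The known asymptotics of $L(g)$, recalled in Section \ref{torsion}, give
$$\log N(g)\sim\sqrt{2g\log g}.$$

The proof shows that the least power of $f$ that partially extends divides $t(f)$, so that it too is the order of an element of $\Symp(2g,\BZ)$. There is nearly a converse. By the \emph{primary factors} of an integer we mean the maximal prime powers dividing it.

\begin{theorem}\label{realization}
Assume that either
\begin{enumerate}
\item $g>67$ and $k$ is the order of a torsion element of $\Symp(2(g-67),\BZ)$, or
\item $k$ is the order of a torsion element of $\Symp(2g,\BZ)$ and has at least three primary factors, none of which is $2,3,4,5,8,9,16$ or $25$.
\end{enumerate}
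Then there are a genus $g$ handlebody $H$ and a pseudo-Anosov map $f$ of $\partial H$ such that $f^j$ extends to $H$ when $k\mid j$, and does not partially extend to $H$ otherwise.
\end{theorem}

\subsection*{Remarks}
The closest earlier work is that of Mullican \cite{Mu1}, who asked about bounds on the power and gave examples showing that $N(2n)\geq n$. Her thesis \cite{Mu2} poses the problem of bounding, in terms of the genus, the power of a boundary homeomorphism needed to extend to a $3$-manifold, and solves it when the boundary is incompressible. Other proofs of the theorem of \cite{BJM} were given by Ackermann \cite{Ack}, following Casson and Long \cite{CL}, and by Maher and Schleimer \cite{MS}. Compressions of reducible maps are studied by Biringer and Lecuire \cite{BL} and by Agol and Ren \cite{AR}.

Our upper bound does not require $f$ to be pseudo-Anosov: if a nonzero power of any mapping class $f$ extends to a compression body, then $f^{t(f)}$ extends to the same one. So $L(g)$ also solves Mullican's problem for handlebodies, optimally in large genus.

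Often no power is needed. If $f$ acts trivially on $H_1(\Sigma;\BZ/m)$ for some $m\geq3$, then its eigenvalues are algebraic units congruent to $1$ modulo $m$. The only root of unity congruent to $1$ is $1$ itself, so $t(f)=1$.

We do not determine $N(g)$ in small genus, and we do not know whether the extra conditions in Theorem \ref{realization}(2) can be dropped in large genus. They cannot be dropped in every genus; see Example \ref{genustwo}.

\vspace{3mm}
Here is a sketch of the argument, with pointers to where each step is carried out.

The upper bound (Section \ref{periods}) is algebraic. A compression body is determined by a family of subspaces of the truncated group algebras of $\pi_1\Sigma$, and the period of a subspace is controlled by eigenvalues. A Galois-theoretic count then bounds $t(f)$. The condition $t(f)=1$ is Borel's \emph{neatness} \cite{Bor}. Nilpotent quotients were used to study extension to handlebodies by Hain \cite{Hain} and Jorgensen \cite{Jor}, and there are well-known analogues in which `periodic implies fixed' for curves \cite{Iv} and for free factors \cite{HM}.

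For the lower bound, we take a connected sum of surfaces carrying rotations of prime power order. This gives a reducible map $h$ and a handlebody $H$ of period $k$; compare Koberda and Michalak \cite{KM}, who realize all torsion orders of $\Symp(2g,\BZ)$ by mapping classes with periodic pieces. As in the examples of \cite{BJM} and \cite{Mu1}, we then compose $h$ with an element of the group $\Gamma$ that preserves every translate $h^jH$.

The difficulty is that compressing the connected sum curves gives a compression body in $H$ that $h$ already preserves, and $\Gamma$ has to be large enough to destroy it. In Section \ref{examples} we build summands, of the least possible genus, containing a multicurve that includes a meridian of every translate. Pushing a curve around iterated commutators of the components of this multicurve gives elements of $\Gamma$. These are modeled on Brunnian braids and on the eyeglass twists of Freedman and Scharlemann \cite{FS}. They force every nontrivial compression body in $H$ with finite $\Gamma$-orbit to be large (Section \ref{sums}). The stability theorem of \cite{MS} lets us pass from $\Gamma$ to a single pseudo-Anosov map in the coset $\Gamma h$ (Section \ref{sequences}).

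\section{Preliminaries}

We collect here what we need about compression bodies and their fundamental groups, disk sets in the curve complex, and torsion in the symplectic group.

\subsection{Compression bodies}
Let $S$ be a closed oriented surface of positive genus. A \emph{compression body on $S$} is made from $S\times[0,1]$ by adding $2$-handles along $S\times\{0\}$ and filling in spheres. Its exterior boundary is $S=S\times\{1\}$, and the rest of its boundary is the interior boundary. It is \emph{trivial} if it is a product. We identify two compression bodies if the identity of $S$ extends to a homeomorphism between them. Then $C$ is determined by
$$K(C)=\ker(\pi_1S\to\pi_1C),$$
and $C\subset C'$ if and only if $K(C)\subset K(C')$; see \cite{BJM}. The group $\Mod(S)$ acts on compression bodies, and $f$ extends to $C$ if and only if $fC=C$.

The \emph{height} of $C$ is $2g(S)-1-\sum_F(2g(F)-1)$, the sum being over the components of the interior boundary. It lies between $0$ and $2g(S)-1$ and increases strictly under proper inclusions \cite[Section 2]{BV}.

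If $X\subset S$ is a compact connected subsurface and $a$ is a component of $\partial X$, let $X_a$ be the surface obtained by capping $a$ with a disk. Homeomorphisms of $X$ are assumed to fix $\partial X$ pointwise, and are extended by the identity to $S$ and to $X_a$.

\begin{lemma}\label{slide}
If $a$ is a meridian of $C$ and $\beta:X\to X$ is isotopic to the identity on $X_a$ relative to $\partial X_a$, then $\beta$ extends to $C$.
\end{lemma}
\begin{proof}
Cut $C$ along a disk bounded by $a$. In the boundary of the result, $X$ and one copy of the disk form a copy of $X_a$, which misses the other copy of the disk. Use the isotopy to extend $\beta$ over a collar of $X_a$, and extend by the identity elsewhere. This map fixes both disks pointwise, so it descends to $C$.
\end{proof}

For a component $y$ of $\partial X$ and $u\in\pi_1X_y$, a \emph{push of $y$ along $u$} is a homeomorphism of $X$ obtained from an isotopy of $X_y$, fixed on the boundary, that drags the cap once around $u$. Up to isotopy it is determined by $u$ modulo powers of the Dehn twist $T_y$, and composing pushes corresponds to multiplying loops. By Lemma \ref{slide}, a push of a meridian of $C$ extends to $C$.

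\subsection{Maps to free groups}
The group $\pi_1C$ is the free product of a free group and the fundamental groups of the interior boundary components. In particular it is torsion free. We use two classical facts \cite{GB,BB}. First, any finite set of nontrivial elements of a closed orientable surface group stays nontrivial under some homomorphism to a free group. Second, if $u_1,\ldots,u_n$ are nontrivial elements of a free group and no $u_i$ commutes with $u_{i+1}$, then
\begin{equation}\label{bigpowers}
u_1^m\cdots u_n^m\neq1\quad\text{for all large }m.
\end{equation}

\begin{lemma}\label{residual}
Given finitely many nontrivial elements of $\pi_1C$, there is a handlebody $V\supset C$ such that they all remain nontrivial in the free group $\pi_1V$.
\end{lemma}
\begin{proof}
Write the elements as reduced words in the free product. For each interior boundary component $F$, choose a homomorphism from $\pi_1F$ to a free group that kills none of the syllables from $\pi_1F$. It factors through a handlebody bounded by $F$. Indeed, realize it by a map to a rose and compress the preimages of the midpoints of the petals. The surfaces that remain have trivial image in the free group, so they may be filled arbitrarily. After gluing these handlebodies to $C$, our words are still reduced.
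\end{proof}

\begin{lemma}\label{pants}
Let $T$ be the product of the Dehn twists about the curves of a pants decomposition of $\Sigma$. If a nonzero power of $T$ extends to a nontrivial compression body $C$, then one of these curves is a meridian of $C$.
\end{lemma}
\begin{proof}
If not, the Loop Theorem shows that each pair of pants is $\pi_1$-injective in $C$. Put the base point inside a pair of pants and take $1\neq x\in K(C)$. In the universal cover of $\Sigma$, the base point is separated from its $x$-translate by $n\geq1$ lifts of the pants curves. If $u_1,\ldots,u_n$ are suitably oriented generators of their stabilizers, taken in order, then
$$T_*^m(x)=u_1^m\cdots u_n^m\,x.$$
The elements $u_i$ and $u_{i+1}$ stabilize different boundary lines of one lifted pair of pants. They do not commute in its stabilizer, so they do not commute in $\pi_1C$. By Lemma \ref{residual} and \eqref{bigpowers}, $T_*^m(x)\notin K(C)$ for all large $m$, a contradiction.
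\end{proof}

\subsection{The curve and disk complexes}
The curve complex $\CC(\Sigma)$ is $\delta$-hyperbolic, and a mapping class acts on it with unbounded orbits exactly when it is pseudo-Anosov \cite{MM1}. The orbits of a pseudo-Anosov map $\psi$ are quasi-geodesics. It acts on $\CC(\Sigma)\cup\partial_\infty\CC(\Sigma)$ with north-south dynamics, and its attracting and repelling points $\psi^+,\psi^-$ are joined by a geodesic \cite[Proposition 7.6]{MM2}.

The set $\CD(C)$ of meridians of a nontrivial compression body is quasi-convex in $\CC(\Sigma)$, with a constant depending only on $\Sigma$ \cite{MM3}. As explained in \cite{BJM}, the point $\psi^\pm$ lies in $\partial_\infty\CD(C)$ if and only if the corresponding lamination lies in $\Lambda(C)$. Their theorem can therefore be stated as follows.

\begin{theorem}[Biringer--Johnson--Minsky \cite{BJM}]\label{bjm}
For a pseudo-Anosov map $\psi$ and a nontrivial compression body $C$, each of the conditions $\psi^+\in\partial_\infty\CD(C)$ and $\psi^-\in\partial_\infty\CD(C)$ holds if and only if $C$ contains a nontrivial compression body with finite $\langle\psi\rangle$-orbit.
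\end{theorem}

We also need a stability theorem for disk sets.

\begin{theorem}[Maher--Schleimer {\cite[Theorem 4.2]{MS}}]\label{stability}
Let $\rho$ be a geodesic ray in $\CC(\Sigma)$, let $R\geq0$, and let $(C_i)$ be a sequence of compression bodies such that $\rho[0,i]$ lies in the $R$-neighborhood of $\CD(C_i)$ for every $i$. Then there is a nontrivial compression body $W$, contained in infinitely many $C_i$, such that $\rho$ lies in a bounded neighborhood of $\CD(W)$.
\end{theorem}

\subsection{Torsion in the symplectic group}\label{torsion}
Let $\varphi$ be Euler's function, and set
$$\gamma(k)=\frac12\sum_q\varphi(q),$$
where $q$ runs over the primary factors of $k$ other than $q=2$. B\"urgisser \cite{Bu} showed that $\Symp(2g,\BZ)$ has an element of order $k$ if and only if $\gamma(k)\leq g$. These are also the torsion orders in $\mathrm{GL}(2g,\BZ)$, so $\log L(g)\sim\sqrt{2g\log g}$ by Levitt and Nicolas \cite{LN}. The next lemma is the analogue of a familiar property of Landau's function.

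\begin{lemma}\label{divisible}
Every prime power $p^e$ divides $L(g)$ for all sufficiently large $g$.
\end{lemma}
\begin{proof}
Let $B=p^e$ and fix a prime $\ell>4B$. Suppose that $B$ does not divide $k=L(g)$. For $x\geq1$, multiplying $k$ by the power of $p$ in $(x,px]$ raises $2\gamma$ by at most $Bx$.

If $\ell^2\mid k$, then dividing $k$ by $\ell$ lowers $2\gamma$ by at least $(\ell-1)^2>B\ell$. Following this with the multiplication above for $x=\ell$ contradicts the maximality of $k$. So $\ell^2\nmid k$. If $g$ is large then $k$ has a primary factor $Q>4\ell^2$, which must be prime to $p\ell$. Replacing $k$ by $k\ell/Q$ lowers $2\gamma$ by at least $Q/2-\ell^2>Q/4$, while the multiplication for $x=Q/\ell$ raises it by less than $Q/4$. This again contradicts maximality.
\end{proof}

\section{Examples}\label{examples}

The surfaces in Theorem \ref{realization} will be connected sums, and this section supplies the summands.

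\begin{definition}\label{block}
Let $q>1$ be a power of a prime $p$. A \emph{block of order $q$} consists of a closed oriented surface $S$, a homeomorphism $r:S\to S$ with $r^q=\mathrm{id}$, a handlebody $V$ on $S$ and a compact connected subsurface $Y\subset S$, such that
\begin{enumerate}
\item[(B1)] for each $j$, some component of $\partial Y$ is a meridian of $r^jV$;
\item[(B2)] if a compression body $C$ is contained in $r^{jq/p}V$ for every $j$, then no component of $\partial Y$ is null-homotopic in $C$, and $\pi_1Y$ has non-abelian image in $\pi_1C$.
\end{enumerate}
\end{definition}

Replacing $r$ by $r^{q/q'}$ turns a block of order $q$ into a block of order $q'$, for any divisor $q'>1$ of $q$.

\begin{prop}\label{blocks}
If $q$ is a prime at least $7$, or if $q\in\{27,32,125\}$, there is a block of order $q$ and genus $\varphi(q)/2$.
\end{prop}

All the blocks come from one family of ribbon graphs. Put $w=-1$ if $q$ is prime, and $w=1+q/p$ otherwise. Then $w$ is a unit in $\BZ/q$, and $w-1$ generates the subgroup of order $p$. Take two vertices $v,v'$ and edges $e_j$, $j\in\BZ/q$, directed from $v$ to $v'$. Thicken this graph to an oriented surface so that $e_j$ is attached at angle $2\pi j/q$ at $v$ and at angle $-2\pi wj/q$ at $v'$. Capping the boundary with disks gives a closed surface $S$, and the shift $e_j\mapsto e_{j+1}$ gives a homeomorphism $r$ of order $q$.

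Write $\bar w$ for the inverse of $w$ modulo $q$. The boundary of a face has the form
\begin{equation}\label{face}
e_j\;e_{j-\bar w}^{-1}\;e_{j+1-\bar w}\;e_{j+1-2\bar w}^{-1}\cdots.
\end{equation}
The indices of its forward edges make up a coset of the subgroup of order $p$, as do those of its backward edges. So there are $q/p$ faces, and $S$ has genus $(q-q/p)/2=\varphi(q)/2$. With $\zeta=e^{2\pi i/q}$, the assignment $e_j\mapsto\zeta^j$ kills the face boundaries. It induces a surjection $H_1(S;\BQ)\to\BQ(\zeta)$, which is an isomorphism by dimension. We use it to identify the two.

In each example we fix an integer $\ell$ with $w\ell\equiv\pm\ell \pmod q$, and consider the simple closed curves
$$a_j=e_j\cup e_{j+\ell},\qquad [a_j]=(1-\zeta^\ell)\zeta^j.$$
At each vertex, $a_j$ bounds a sector of angle $2\pi\ell/q$. Let $\|d\|$ be the distance from $d$ to $q\BZ$. If
\begin{equation}\label{disjoint}
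\|d\|>\ell\quad\text{and}\quad\|wd\|>\ell,
\end{equation}
the sectors of $a_j$ and $a_{j+d}$ meet only at the vertices. The two curves then become disjoint when their corners are rounded off into these sectors.

\begin{example}[Prime order]
Let $q=p\geq7$ and $\ell=1$. The $(p-1)/2$ curves $a_1,a_3,\ldots,a_{p-2}$ are disjoint by \eqref{disjoint}. They are independent in homology, since any proper subset of the $p$th roots of unity is independent over $\BQ$. So they are a complete system of meridians for a handlebody $V$.

The edges $e_j,e_{j+1},e_{j+2}$ have the same cyclic order at both vertices, so a regular neighborhood of their union is a one-holed torus $Z_j$. It contains $a_j$ and $a_{j+1}$. Unless $j\equiv-1$, one of these is a meridian of $V$, and hence so is $\partial Z_j$. On the other hand, $a_{-1}$ and $a_0$ are independent in $H_1(V;\BQ)$, because the indices $-1,0,1,3,\ldots,p-2$ do not exhaust $\BZ/p$. The image of $\pi_1Z_{-1}$ in the free group $\pi_1V$ is therefore non-abelian, and $\partial Z_{-1}$ is not a meridian.

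The tori $Z_0$ and $Z_3$ use disjoint sectors at both vertices, so we may take them to be disjoint. Let $Y$ be the closure of their complement. The curve $\partial Z_0$ is a meridian of $r^jV$ exactly when $j\not\equiv1$, and $\partial Z_3$ is one exactly when $j\not\equiv4$. This gives (B1) and the first half of (B2). The two boundary curves of $Y$ are homologous in $Y$, but just one of them dies in $rV$. So $\pi_1Y$ has non-abelian image in $\pi_1(rV)$, and therefore in $\pi_1C$ for any $C\subset rV$.
\end{example}

\begin{example}[Orders $27$, $32$ and $125$]
Take $\ell=3,4,5$ respectively, so that $w\ell\equiv\ell$. The set $J=\{0,7,\ldots,7(\ell-1)\}$ is a complete set of residues modulo $\ell$. The table verifies \eqref{disjoint} for its positive differences $d$.
\begin{center}
\begin{tabular}{c|c|c|l|l|l}
$q$&$\ell$&$w$&$d$&$\|d\|$&$\|wd\|$\\ \hline
$27$&$3$&$10$&$7,14$&$7,13$&$11,5$\\
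$32$&$4$&$17$&$7,14,21$&$7,14,11$&$9,14,5$\\
$125$&$5$&$26$&$7,14,21,28$&$7,14,21,28$&$57,11,46,22$
\end{tabular}
\end{center}
So the curves $a_j$, $j\in J$, are disjoint. Let $V_0$ be the compression body obtained by compressing them. As $\BQ(\zeta)$ has degree $\ell$ over $\BQ(\zeta^\ell)$, the elements $\zeta^j$, $j\in J$, are a basis for this extension. In particular our curves are independent in homology. The interior boundary of $V_0$ is then connected, of genus $\varphi(q)/2-\ell\geq4$, so abelian subgroups of $\pi_1V_0$ are cyclic.

Let $Y$ be a regular neighborhood of the union of the edges $e_i$ with $\ell\mid i$. Since $wi\equiv i$ for these indices, the edges have opposite cyclic orders at $v$ and $v'$. Thus $Y$ is planar, and its boundary curves are the $a_i$ with $\ell\mid i$.

\begin{claim}\label{survive}
The image of $\pi_1Y$ in $\pi_1V_0$ is non-abelian, and $a_0$ is the only component of $\partial Y$ that is null-homotopic in $V_0$.
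\end{claim}
\begin{proof}
The image of $H_1(Y;\BQ)$ in $H_1(S;\BQ)$ is $(1-\zeta^\ell)\BQ(\zeta^\ell)$. It meets the span of the $[a_j]$, $j\in J$, in the line $\BQ[a_0]$. Its image in $H_1(V_0;\BQ)$ thus has dimension $\varphi(q/\ell)-1\geq3$, which proves the first assertion. We also see that a boundary curve $a_i$ is nonzero in $H_1(V_0;\BQ)$ unless $\zeta^i=\pm1$. This leaves only the case $q=32$, $i=16$.

In that case set $x_j=e_j^{-1}e_{j+1}$. The relations \eqref{face} read $x_{j+16}=x_j^{-1}$, so up to conjugacy and inversion $a_0=x_0x_1x_2x_3$ and $a_{16}=x_3x_2x_1x_0$. If both die in $V_0$, then $x_0x_1x_2=x_2x_1x_0$ there, so $x_0x_1$ commutes with $x_2x_1$. Now divide the homology classes of $x_0x_1$, $x_2x_1$, $a_0$, $a_7$, $a_{14}$, $a_{21}$ by $1-\zeta^2$. Up to sign we get
$$1,\quad \zeta,\quad 1+\zeta^2,\quad \zeta^7+\zeta^9,\quad \zeta^{14}-1,\quad \zeta^5+\zeta^7.$$
These are independent, as $1,\zeta,\ldots,\zeta^{15}$ is a basis of $\BQ(\zeta)$. So $x_0x_1$ and $x_2x_1$ generate a non-cyclic abelian subgroup of $\pi_1V_0$, which is impossible.
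\end{proof}

By Lemma \ref{residual} there is a handlebody $V\supset V_0$ for which Claim \ref{survive} still holds. The curves $a_{i+j}$, $j\in J$, are meridians of $r^iV$, and one of them has index divisible by $\ell$. This is (B1). For (B2), the inclusion $C\subset V$ takes care of everything except the curve $a_0$. But $a_{-q/p}$ is a component of $\partial Y$ other than $a_0$, so it is not a meridian of $V$. Hence $a_0$ is not a meridian of $r^{q/p}V$.
\end{example}

The two examples together prove Proposition \ref{blocks}.

\section{Periods of compression bodies}\label{periods}

In this section $f\in\Mod(\Sigma)$ is arbitrary. We first show that $t(f)$ is a multiple of the period of every compression body with finite orbit, and then bound $t(f)$.

\begin{prop}\label{neat}
If $f^n$ extends to a compression body $C$ for some $n\geq1$, then $f^{t(f)}$ extends to $C$.
\end{prop}
\begin{proof}
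The group $E$ generated by the eigenvalues of $f$ is the product of a cyclic group of order $t(f)$ and a free abelian group. After replacing $f$ by $f^{t(f)}$, we may assume that $E$ is torsion free, and we must show that $f$ extends.

Let $f_*$ be an automorphism of $\pi=\pi_1\Sigma$ representing $f$. Let $I\subset\BC[\pi]$ and $I_C\subset\BC[\pi_1C]$ be the augmentation ideals, and fix $d\geq1$. Then $f_*$ induces a linear automorphism $A$ of the finite-dimensional space $\BC[\pi]/I^d$. Each $I^j/I^{j+1}$ is an equivariant quotient of $H_1(\Sigma;\BC)^{\otimes j}$, so the eigenvalues of $A$ lie in $E$. Distinct eigenvalues therefore have distinct $n$th powers. Choosing near each $\lambda^n$ the branch of the $n$th root with value $\lambda$, we see from the functional calculus that $A$ is a polynomial in $A^n$.

The kernel of $\BC[\pi]/I^d\to\BC[\pi_1C]/I_C^d$ is invariant under $A^n$, and hence under $A$. It contains $x-1$ for every $x\in K(C)$. So if $y$ is the image of $f_*(x)$ in $\pi_1C$, then $y-1\in I_C^d$, and this holds for every $d$. By the Magnus expansion, only the identity of a free group has this property. Lemma \ref{residual} then gives $y=1$. Thus $f_*K(C)\subset K(C)$, and the same argument applies to $f^{-1}$.
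\end{proof}

\begin{prop}\label{arithmetic}
We have $\gamma(t(f))\leq g$. That is, $t(f)$ is the order of an element of $\Symp(2g,\BZ)$.
\end{prop}
\begin{proof}
Write $t=t(f)=2^et'$ with $t'$ odd, and again let $E$ be the group generated by the eigenvalues. The field they generate is Galois over $\BQ$ and contains the $t$th roots of unity. The action on these roots gives a surjection $\chi$ from its Galois group to $(\BZ/t)^*$. Let $G$ be a minimal subgroup on which $\chi$ is still onto. Every maximal subgroup of $G$ contains $\ker(\chi|_G)$, and so is normal. Hence $G$ is nilpotent, and is the product of its Sylow subgroups.

Form an abelian group with a generator $b_\lambda$ for each eigenvalue $\lambda\neq1$, and the relations $b_{1/\lambda}=-b_\lambda$ for $\lambda\neq-1$. Since $f$ acts symplectically, its eigenvalues come in reciprocal pairs and $-1$ has even multiplicity. So this group is free of rank at most $g$. The group $G$ acts on it by signed permutations of a basis, and $b_\lambda\mapsto\lambda$ is an equivariant surjection onto $E$. Let $U$ be its tensor product with $\BQ$. Extending $\chi$ linearly to $\BZ[G]$, we have
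\begin{equation}\label{annihilate}
\text{if } x\in\BZ[G]\text{ annihilates }U,\text{ then }\chi(x)=0\in\BZ/t,
\end{equation}
because such an $x$ annihilates $E$ and hence its torsion subgroup.

Let $N$ consist of the elements $s$ of the Sylow $2$-subgroup of $G$ with $\chi(s)\equiv1\pmod{t'}$. It is normal in $G$, and $\chi$ maps it onto $(\BZ/2^e)^*$. Put $\nu=\sum_{s\in N}s$, so that $U=U^N\oplus W$ with $U^N=\nu U$ and $W=\ker\nu$. As $\dim U\leq g$, the proposition follows from the next two claims.

\begin{claim}
If $e\geq2$, then $\dim W\geq 2^{e-2}=\varphi(2^e)/2$.
\end{claim}
\begin{proof}
Choose $\sigma,\tau\in N$ with $\chi(\sigma)\equiv5$ and $\chi(\tau)\equiv-1$ modulo $2^e$. The minimal polynomial $P$ of $\sigma$ on $W$ is a product of distinct factors taken from $z-1$ and $z^{2^i}+1$, $i\geq0$. Say that there are $d$ factors of the second kind. Their total degree is at least $2^d-1$, and at $z=5$ each takes a value congruent to $2$ modulo $4$.

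If $z-1$ divides $P$, then $P(\sigma)$ annihilates $U$. By \eqref{annihilate} we have $2^e\mid P(5)$, so $d+2\geq e$ and $\deg P\geq2^d\geq2^{e-2}$. Otherwise we apply \eqref{annihilate} to $(\tau-1)P(\sigma)$. This gives $d+1\geq e$, and $\deg P\geq2^{e-1}-1\geq2^{e-2}$.
\end{proof}

\begin{claim}
We have $\dim U^N\geq\gamma(t')$.
\end{claim}
\begin{proof}
Two nonzero vectors of the form $\nu b_\lambda$ either agree up to sign or have disjoint supports. So the nonzero vectors $\pm\nu b_\lambda$ form a $G$-set $\Omega$ with $|\Omega|=2\dim U^N$. If $x\in\BZ[G]$ annihilates the permutation module $\BZ[\Omega]$, then $x\nu$ annihilates $U$. Since $\chi(\nu)\equiv|N|$ is a unit modulo $t'$, we get $\chi(x)\equiv0\pmod{t'}$.

Let $q=p^a$ be a primary factor of $t'$. The ring $\BZ_p$ of $p$-adic integers is flat over $\BZ$, so
\begin{equation}\label{padic}
\text{if }x\in\BZ_p[G]\text{ annihilates }\BZ_p[\Omega],\text{ then }\chi(x)\equiv0\pmod q.
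\end{equation}
Call a $G$-orbit in $\Omega$ \emph{$p$-good} if $\chi\equiv1\pmod p$ on its point stabilizers. We will find a $p$-good orbit whose size is divisible by $p^{a-1}$.

Write $G=G_p\times G'$, where $G_p$ is the Sylow $p$-subgroup. For $s\in G'$, let $\omega(s)\in\BZ_p$ be the $(p-1)$st root of unity congruent to $\chi(s)$ modulo $p$. Since $s$ has order prime to $p$, the congruence holds modulo $q$ as well. So for
$$\epsilon=\sum_{s\in G'}\omega(s)^{-1}s,$$
the value $\chi(\epsilon)\equiv|G'|$ is a unit modulo $q$. A point $z$ of an orbit that is not $p$-good is fixed by some $s\in G'$ with $\omega(s)\neq1$. Then $\epsilon z=\epsilon sz=\omega(s)\epsilon z$, so $\epsilon z=0$. By \eqref{padic} there must be a $p$-good orbit, which is all we need if $a=1$.

Suppose that $a\geq2$ and that no $p$-good orbit has size divisible by $p^{a-1}$. As $G_p$ is normal, its orbits within any $p$-good orbit then have size dividing $p^{a-2}$. Pick $\sigma\in G_p$ with $\chi(\sigma)\equiv1+p\pmod q$. Then $(\sigma^{p^{a-2}}-1)\epsilon$ annihilates $\BZ_p[\Omega]$. This contradicts \eqref{padic}, since $1+p$ has order $p^{a-1}$ modulo $q$.

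Assign such an orbit to each primary factor of $t'$, and suppose that the orbit $O$ is assigned to $q_i=p_i^{a_i}$ for $i=1,\ldots,n$. Its stabilizers lie in the kernel of the surjection $G\to(\BZ/p_1\cdots p_n)^*$, so $\prod(p_i-1)$ divides $|O|$. For each $i$, then, $|O|$ is divisible by the coprime numbers $2^{n-1}(p_i-1)$ and $p_i^{a_i-1}$. Hence $|O|\geq2^{n-1}\varphi(q_i)\geq n\varphi(q_i)$. Averaging over $i$ gives $|O|\geq\sum\varphi(q_i)$, and summing over orbits gives $|\Omega|\geq2\gamma(t')$.
\end{proof}

Adding the two estimates gives $\gamma(t)\leq\dim U\leq g$.
\end{proof}

\begin{example}[Genus two]\label{genustwo}
Although $\Symp(4,\BZ)$ has an element of order $10$, no compression body of genus $2$ has period $10$ under a mapping class $f$. For if one did, then $10\mid t(f)$. The Galois group above would be a group of signed permutations of two letters with a cyclic quotient of order $4$. It is then cyclic of order $4$, the field is $\BQ(e^{2\pi i/5})$, and complex conjugation inverts every eigenvalue. So the eigenvalues are roots of unity, necessarily the primitive tenth roots. If $\iota$ is the hyperelliptic involution, then $t(\iota f)=5$. But $\iota$ fixes every compression body, so the period divides $5$.
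\end{example}

\section{Sequences of pseudo-Anosov maps}\label{sequences}

For a subgroup $\Gamma<\Mod(\Sigma)$, let $\CU(\Gamma)$ be the set of compression bodies on $\Sigma$ that contain a nontrivial compression body with finite $\Gamma$-orbit. We abbreviate $\CU(\langle\psi\rangle)$ to $\CU(\psi)$. The aim of this section is to find single pseudo-Anosov maps $f$ for which $\CU(f)$ is no larger than $\CU(\Gamma)$. Fix a vertex $x\in\CC(\Sigma)$.

\begin{lemma}\label{limit}
Let $\psi$ be pseudo-Anosov and let $y_n\to\psi^+$ in $\CC(\Sigma)$. Suppose that $(C_n)$ is a sequence of compression bodies such that $x$ and $y_n$ are at uniformly bounded distance from $\CD(C_n)$. Then some $W\in\CU(\psi)$ is contained in infinitely many $C_n$.
\end{lemma}
\begin{proof}
Let $\rho$ be a geodesic ray to $\psi^+$. By quasi-convexity, a geodesic $[x,y_n]$ lies in a uniform neighborhood of $\CD(C_n)$. For each $i$, the segment $\rho[0,i]$ lies in a uniform neighborhood of $[x,y_n]$ once $n$ is large. So Theorem \ref{stability} applies to a subsequence. The compression body $W$ it provides has $\psi^+\in\partial_\infty\CD(W)$, and lies in $\CU(\psi)$ by Theorem \ref{bjm}.
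\end{proof}

The following finiteness goes back to Casson and Long \cite{CL} and Ackermann \cite{Ack}.

\begin{lemma}\label{finite}
If $\psi$ is pseudo-Anosov, then $\CU(\psi)$ has only finitely many minimal elements.
\end{lemma}
\begin{proof}
If $C\in\CU(\psi)$, both ends of the quasi-geodesic $(\psi^nx)$ lie in $\partial_\infty\CD(C)$. So this quasi-geodesic stays within a distance of $\CD(C)$ that is independent of $C$. Lemma \ref{limit} thus applies to any sequence of minimal elements, and shows that infinitely many of its terms are equal.
\end{proof}

\begin{lemma}\label{semicontinuity}
Let $\psi$ be pseudo-Anosov, and let $f_n\in\Mod(\Sigma)$. Suppose that $f_nx\to\psi^+$ and that $f_n^{-1}x$ converges to a different point of $\partial_\infty\CC(\Sigma)$. Then for all large $n$, the map $f_n$ is pseudo-Anosov and $\CU(f_n)\subset\CU(\psi)$.
\end{lemma}
\begin{proof}
The Gromov products $\langle f_nx\,|\,f_n^{-1}x\rangle_x$ are bounded, while $d(x,f_nx)\to\infty$. So for large $n$, the $\langle f_n\rangle$-translates of $[x,f_nx]$ concatenate to a quasi-geodesic with constants independent of $n$. In particular $f_n$ is pseudo-Anosov. As in the previous proof, $x$ and $f_nx$ are then uniformly close to $\CD(C)$ for every $C\in\CU(f_n)$. If there were $C_n\in\CU(f_n)\setminus\CU(\psi)$ for infinitely many $n$, then by Lemma \ref{limit} one of them would contain an element of $\CU(\psi)$. It would then lie in $\CU(\psi)$ itself.
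\end{proof}

\begin{prop}\label{generic}
Suppose that $\Gamma<\Mod(\Sigma)$ contains a pseudo-Anosov map.
\begin{enumerate}
\item There is a pseudo-Anosov map $\psi\in\Gamma$ with $\CU(\psi)=\CU(\Gamma)$.
\item If $\Gamma$ is normal in $\Gamma'<\Mod(\Sigma)$, then $\CU(\Gamma')=\CU(\Gamma)$.
\item If $\Gamma$ also contains a Dehn twist, then for every $h\in\Mod(\Sigma)$ there is a pseudo-Anosov map $f\in\Gamma h$ with $\CU(f)\subset\CU(\Gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a pseudo-Anosov map $\psi$, let $m(\psi)=(m_1,\ldots,m_{2g-1})$, where $m_i$ is the number of minimal elements of $\CU(\psi)$ of height $i$. If $\CU(\theta)\subsetneq\CU(\psi)$, then $m(\theta)<m(\psi)$ lexicographically. To see this, let $i$ be the least height at which the two sets have different minimal elements. A minimal element of $\CU(\theta)$ of height $i$ cannot properly contain a minimal element of $\CU(\psi)$, since the latter would have smaller height and so would lie in $\CU(\theta)$. Thus at height $i$ the minimal elements of $\CU(\theta)$ form a proper subset of those of $\CU(\psi)$.

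Choose a pseudo-Anosov $\psi\in\Gamma$ with $m(\psi)$ least. We claim that $\CU(\psi)\subset\CU(\theta)$ for every pseudo-Anosov $\theta\in\Gamma$. If $\psi$ and $\theta$ share a fixed point at infinity, this follows from Theorem \ref{bjm}. If not, the maps $f_n=\psi^n\theta^n$ satisfy $f_nx\to\psi^+$ and $f_n^{-1}x\to\theta^-$. Applying Lemma \ref{semicontinuity} to $f_n$ and to $f_n^{-1}$ gives $\CU(f_n)\subset\CU(\psi)\cap\CU(\theta)$ for large $n$. By the choice of $\psi$ we have $\CU(f_n)=\CU(\psi)$, which proves the claim.

Letting $\theta$ run over the conjugates of $\psi$, we find that $\CU(\psi)$ is $\Gamma$-invariant. Its finitely many minimal elements then have finite $\Gamma$-orbits, so $\CU(\psi)\subset\CU(\Gamma)$. The other inclusion is immediate, and (1) follows.

In (2), the set $\CU(\Gamma)$ is $\Gamma'$-invariant, and it has finitely many minimal elements by (1) and Lemma \ref{finite}. So the same reasoning applies.

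For (3), note that a Dehn twist cannot fix $\psi^-$, since its iterates move the corresponding point of $\PML(\Sigma)$ toward the twisting curve. After replacing $h$ by another element of $\Gamma h$, we may thus assume that $h\psi^+\neq\psi^-$. Then $f_n=\psi^nh$ satisfies $f_nx\to\psi^+$ and $f_n^{-1}x\to h^{-1}\psi^-\neq\psi^+$, and we apply Lemma \ref{semicontinuity}.
\end{proof}

\section{Connected sums and the proof of Theorem \ref{Main}}\label{sums}

We now assemble the blocks. The first step is a computation that shows how a push constrains the compression bodies it preserves.

Let $c\subset\Sigma$ be an essential separating curve. Let $R$ be a compact connected subsurface on one side of $c$ with $c\subset\partial R$, and let $\Pi$ be a pair of pants on the other side, with boundary curves $c,y,z$. If $X=R\cup\Pi$, then $X_y$ is $R$ with a collar attached. So we can push $y$, within $X$, along any $u\in\pi_1R$.

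\begin{lemma}\label{push}
Let $\beta$ be a push of $y$ along $u$. If $c$ and $\beta(c)$ are both meridians of $C$, then $y$ or $u$ is null-homotopic in $C$. The same conclusion holds if $c$ is a meridian of $C$ and some nonzero power of $\beta$ extends to $C$.
\end{lemma}
\begin{proof}
With a base point on $z$, we can write $\pi_1X=\pi_1R*\langle y\rangle$ and $z=cy$. The push fixes $z$ and sends $y$ to $vyv^{-1}$, where $v\in\pi_1X$ becomes $u$ when $y$ is killed. Therefore
$$\beta_*(c)=c\,y\,v\,y^{-1}v^{-1},$$
and $v$ commutes with $y$ in $\pi_1C$.

The disk bounded by $c$ splits $\pi_1C$ as a free product $A*B$, where $\pi_1R$ maps into $A$ and $y$ maps into $B$. If $y$ is nontrivial in $B$, its centralizer lies in $B$, so $v\in B$. Applying the retraction $A*B\to A$ shows that $u$ is trivial. For the last assertion, note that $\beta^n$ is a push along $u^n$ and that $\pi_1C$ is torsion free.
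\end{proof}

Now let $\Sigma$ be a connected sum of closed surfaces $S_1,\ldots,S_s$ of positive genus, with $s\geq3$. Precisely, we remove an open disk from each $S_i$ to get a surface $S_i^\circ$ with boundary $c_i$, and glue these to the boundary of a sphere $P$ with $s$ holes. Let $C_0$ be the compression body obtained by compressing all the $c_i$. The disks bounded by the $c_i$ cut any $C\supset C_0$ into a ball and a compression body on each $S_i$, which we call the \emph{part} of $C$ on $S_i$. The parts determine $C$, may be prescribed arbitrarily, and respect inclusion. The group $\pi_1C$ is the free product of their fundamental groups.

\begin{lemma}\label{twistgroup}
The group $\Delta$ generated by the Dehn twists about meridians of $C_0$ contains a pseudo-Anosov map, and every element of $\CU(\Delta)$ contains $C_0$.
\end{lemma}
\begin{proof}
An infinite subgroup of $\Mod(\Sigma)$ that preserves no multicurve contains a pseudo-Anosov map \cite{Iv}. So for the first part, it is enough to show that every essential curve crosses a meridian of $C_0$. All essential curves in $P$ are meridians, and a curve that crosses none of them is isotopic into some $S_i^\circ$. Choose two other indices $j,l$. The band sums of $c_j$ and $c_l$ along arcs in $P\cup S_i^\circ$ are meridians. They are non-peripheral in $P\cup S_i^\circ$ and are permuted by its pure mapping class group, so they fill it. One of them therefore crosses our curve.

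The group $\Delta$ is normal in the stabilizer $\Gamma_0$ of $C_0$. By Proposition \ref{generic}(2), it remains to show that a nontrivial compression body $C$ with finite $\Gamma_0$-orbit contains $C_0$. Observe that $\Gamma_0$ contains the twists about all curves in $P$ and in the $S_i^\circ$.

No nonseparating curve $a\subset S_i^\circ$ is a meridian of $C$. Otherwise, take $b\subset S_i^\circ$ meeting $a$ once. For some $n\neq0$, the curves $a$ and $T_b^n(a)$ would be meridians with nonzero algebraic intersection number. Now $\Sigma$ has a pants decomposition that consists of curves in $P$ and nonseparating curves in the $S_i^\circ$. By Lemma \ref{pants}, $C$ has a meridian $c\subset P$.

Suppose that $c_j$ is not isotopic to $c$. Let $\Pi\subset P$ be a pair of pants with $c$ and $y=c_j$ in its boundary, and let $R$ be the other side of $c$ in $\Sigma$. Then $R$ contains some $S_i^\circ$; let $u$ be a nonseparating curve there. A push of $y$ along $u$ lies in $\Gamma_0$ by Lemma \ref{slide}, so it has a power that extends to $C$. Since $u$ is not a meridian of $C$, Lemma \ref{push} shows that $c_j$ is. The $c_j$ normally generate $K(C_0)$, so $C\supset C_0$.
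\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
For each prime $p$, Proposition \ref{blocks} provides a block whose order $q_p$ is a power of $p$. Here $q_2=32$, $q_3=27$, $q_5=125$, and $q_p=p$ otherwise. Let $Q$ be a primary factor of $k$, a power of $p$. If $q_p\mid Q$, take $Q/q_p$ copies of this block; their total genus is $\varphi(Q)/2$. If not, then $Q$ is one of $2,3,4,5,8,9,16,25$. In that case take a single copy and regard it as a block of order $Q$, as after Definition \ref{block}. Its genus is $8$, $9$ or $50$, according as $p=2$, $3$ or $5$.

The total genus so far is at most $\gamma(k)+67$ under hypothesis (1), and is $\gamma(k)$ under hypothesis (2). So it is at most $g$, and we add tori until it equals $g$. There are at least three surfaces in all. This is clear under (2), and under (1) each of the primes $2,3,5$ either contributes a block or leaves room for tori. Let $\Sigma$ be their connected sum, where the disk removed from each block lies in the interior of its subsurface $Y$. Let $H\supset C_0$ be the handlebody whose part on each block is $V$, and whose parts on the tori are any solid tori.

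Next we define $h\in\Mod(\Sigma)$. For each prime, $h$ permutes the corresponding copies cyclically, by the identity from each copy to the next and by $r$ from the last to the first. Here $r$ is first isotoped to preserve the removed disk. We let $h$ be the identity on the tori, and extend it over $P$ in any way. Then $hC_0=C_0$ and $h^kH=H$, and the part of $h^jH$ on any block has the form $r^iV$.

Let $\Gamma$ be the group of mapping classes that extend to every $h^jH$. It contains $\Delta$, so Lemma \ref{twistgroup} and Proposition \ref{generic}(3) give a pseudo-Anosov map $f\in\Gamma h$ with $\CU(f)\subset\CU(\Gamma)$. We have $f^jH=h^jH$ for every $j$. In particular, $f^k$ extends to $H$.

Suppose, for a contradiction, that $k\nmid j$ and that $f^j$ extends to a nontrivial compression body $C'\subset H$. Then $C'\subset h^{ij}H$ for all $i$. The subgroup of $\BZ/k$ generated by $j$ contains $k/p$ for some prime $p\mid k$, so
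$$C'\subset h^{ik/p}H\quad\text{for all }i.$$
As $C'\in\CU(f)$, it contains a nontrivial compression body $C$ with finite $\Gamma$-orbit. By Lemma \ref{twistgroup}, $C\supset C_0$.

Fix one of the blocks $(S,r,V,Y)$ chosen for $p$, and let $q$ be its order. The map $h^{k/p}$ preserves this summand and acts on $S$ as a generator of $\langle r^{q/p}\rangle$. So (B2) applies to the part of $C$ on $S$. Let $c=\partial S^\circ$ and $R=Y\cap S^\circ$. Let $N\subset\pi_1R$ be the intersection of the normal closures of the components of $\partial Y$.

\begin{claim}\label{nonabelian}
The image of $N$ in $\pi_1C$ is non-abelian.
\end{claim}
\begin{proof}
By (B2) and Lemma \ref{residual}, there is a homomorphism from $\pi_1C$ to a free group under which every component of $\partial Y$ survives and $\pi_1R$ has non-abelian image $F$. Since $F$ is a non-abelian free group, two nontrivial normal subgroups of $F$ never commute elementwise. The intersection of two normal subgroups of $\pi_1R$ contains their commutator, so by induction $N$ has nontrivial image in $F$. This image is normal, and therefore non-abelian.
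\end{proof}

In a different summand, choose a nonseparating curve $y$ that is not null-homotopic in $H$, and so not in $C$ either. Join $y$ to $c$ by an arc outside $S^\circ$. This gives a pair of pants $\Pi$, and we set $X=R\cup\Pi$ as in Lemma \ref{push}. By Claim \ref{nonabelian}, there are $u_1,u_2\in N$ that do not commute in $\pi_1C$. Let $\beta_i$ be a push of $y$ along $u_i$. Then $\beta=[\beta_1,\beta_2]$ is a push of $y$ along a commutator $u$ of $u_1$ and $u_2$, and $u$ is not null-homotopic in $C$.

If we cap any component $a$ of $\partial Y$, the loops $u_i$ become null-homotopic, so both $\beta_i$ become powers of $T_y$. Hence $\beta$ is isotopic to the identity on $X_a$ relative to the boundary. By (B1), every translate of $H$ under $\langle h\rangle$ has some such $a$ as a meridian. So $\beta\in\Gamma$ by Lemma \ref{slide}, and a nonzero power of $\beta$ extends to $C$. But $c$ is a meridian of $C$, while neither $y$ nor $u$ is null-homotopic in $C$. This contradicts Lemma \ref{push}.
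\end{proof}

All that is left is to combine the two bounds.

\begin{named}{Theorem \ref{Main}}
The (un)stable lamination of a pseudo-Anosov map $f:\Sigma\to\Sigma$ lies in $\Lambda(M)$ if and only if $f^{t(f)}$ partially extends to $M$. The number $t(f)$ is the order of an element of $\Symp(2g,\BZ)$, so $t(f)\leq L(g)$.

For all sufficiently large $g$ this bound is attained: there is a pseudo-Anosov map $f$ on the boundary of a genus $g$ handlebody such that $f^{L(g)}$ extends, while no smaller positive power extends even partially.
\end{named}

\begin{proof}
By \cite[Theorem 1.1]{BJM}, the lamination lies in $\Lambda(M)$ if and only if some $f^n$, $n\geq1$, extends to a nontrivial compression body $C\subset M$. In that case $f^{t(f)}$ extends to $C$ by Proposition \ref{neat}. So does $f^{\gcd(n,t(f))}$, which shows that the least such $n$ divides $t(f)$. The statement about $t(f)$ is Proposition \ref{arithmetic}.

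For large $g$, Lemma \ref{divisible} shows that $L(g)$ is divisible by $32$, $27$ and $125$. Then $k=L(g)$ satisfies hypothesis (2) of Theorem \ref{realization}, which provides the required map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} R. Ackermann, \emph{An alternative approach to extending pseudo-Anosovs over compression bodies}, Algebr. Geom. Topol. \textbf{15} (2015), 2383--2391.

\bibitem{AR} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem{BB} B. Baumslag, \emph{Residually free groups}, Proc. London Math. Soc. (3) \textbf{17} (1967), 402--418.

\bibitem{GB} G. Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78} (1962), 423--438.

\bibitem{BJM} I. Biringer, J. Johnson and Y. Minsky, \emph{Extending pseudo-Anosov maps into compression bodies}, J. Topol. \textbf{6} (2013), 1019--1042; arXiv:1011.0021.

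\bibitem{BL} I. Biringer and C. Lecuire, \emph{Homoclinic leaves, Hausdorff limits and homeomorphisms}, Algebr. Geom. Topol. \textbf{26} (2026), 1801--1866.

\bibitem{BV} I. Biringer and N. Vlamis, \emph{Automorphisms of the compression body graph}, J. London Math. Soc. (2) \textbf{95} (2017), 94--114.

\bibitem{Bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{Bu} B. B\"urgisser, \emph{Elements of finite order in symplectic groups}, Arch. Math. (Basel) \textbf{39} (1982), 501--509.

\bibitem{CL} A. Casson and D. Long, \emph{Algorithmic compression of surface automorphisms}, Invent. Math. \textbf{81} (1985), 295--303.

\bibitem{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem{Hain} R. Hain, \emph{Relative weight filtrations on completions of mapping class groups}, arXiv:0802.0814.

\bibitem{HM} M. Handel and L. Mosher, \emph{Subgroup decomposition in $\mathrm{Out}(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020).

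\bibitem{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem{Jor} J. Jorgensen, \emph{Surface homeomorphisms that do not extend to any handlebody and the Johnson filtration}, arXiv:0805.4253.

\bibitem{KM} T. Koberda and \L. Michalak, \emph{Cyclotomic polynomials and homological criteria for mapping class types}, arXiv:2607.14599.

\bibitem{LN} G. Levitt and J.-L. Nicolas, \emph{On the maximum order of torsion elements in $\mathrm{GL}(n,\BZ)$ and $\mathrm{Aut}(F_n)$}, J. Algebra \textbf{208} (1998), 630--642.

\bibitem{MS} J. Maher and S. Schleimer, \emph{The compression body graph has infinite diameter}, Algebr. Geom. Topol. \textbf{21} (2021), 1817--1856; arXiv:1803.06065.

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

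\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{MM3} H. Masur and Y. Minsky, \emph{Quasiconvexity in the curve complex}, In the tradition of Ahlfors and Bers, III, Contemp. Math. \textbf{355}, Amer. Math. Soc., 2004, 309--320.

\bibitem{Mu1} C. Mullican, \emph{Extending powers of pseudo-Anosovs}, arXiv:1910.05249.

\bibitem{Mu2} C. Mullican, \emph{Bounded powers extend}, Ph.D. thesis, Boston College, 2020.

\end{thebibliography}

\end{document}
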